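\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Finite-Amplitude Analysis of Impulsively--Forced Faraday Waves at the 1:2 Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One-dimensional Faraday waves are studied at the 1:2 spatio-temporal resonance of the weakly damped Zhang-Vi\~nals model. Catll\'a, Porter and Silber showed, by computing a cubic Landau coefficient, that this resonance suppresses impulsively-forced waves at onset. We determine the saturated waves and their stability at a finite distance above onset. The results are proved for the partial differential equations, for all sufficiently small damping $\gamma$. Let $F$ be the forcing in units of its onset value, and let $s=\sin(\pi\Delta/2)$, where $\Delta$ measures the asymmetry in the spacing of two impulses. The standing waves have amplitude $16\gamma\sqrt{(F-1)(2-sF)}$ at leading order and lose stability at $F=3/\max(1+s,-s)$. At stronger forcing the suppression fails. We construct drifting waves of the much larger amplitude $O(\sqrt\gamma)$, give their amplitude and speed in closed form, and obtain a sharp criterion for their stability. Stable standing and drifting waves of these two families coexist exactly when $s<-1/4$. Sinusoidal forcing is included as the case $s=0$, where the transition occurs at three times the onset forcing.
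\end{abstract}

\maketitle

\section{Introduction}

A vertically shaken layer of fluid develops surface waves once the shaking overcomes viscous damping~\cite{F1831,MH90}. The size these waves reach depends strongly on resonances. The simplest is the 1:2 resonance of gravity-capillary waves~\cite{W15}, at which a wave and its second spatial harmonic have the same phase speed. The harmonic is then driven efficiently and drains energy from the fundamental.

Periodic sequences of impulses were introduced as a tractable forcing by Bechhoefer and Johnson~\cite{BJ96}. Catll\'a, Porter and Silber~\cite{CPS05} used two impulses per period in the Zhang-Vi\~nals model~\cite{ZV97} and obtained the cubic Landau coefficient of standing waves analytically. Drawing on~\cite{PTS04,TPS04}, they found that for weak damping $\gamma$ its resonant part is close to
\begin{equation}
C_{res}=-\frac{\alpha_1}{2\gamma\,(2-s)},\qquad s=\sin\frac{\pi\Delta}{2}.
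\label{eq:old}
\end{equation}
Here $\Delta\in(-1,1)$ measures the asymmetry of the spacing, and $\alpha_1$ was fitted. Equation~(\ref{eq:old}) gives the initial slope of the branch of waves. It does not say how far above onset the suppression lasts, or what replaces it.

Earlier work on these questions is based on truncated amplitude equations. Parametric forcing of a 1:2 resonant pair was studied by Gu and Sethna~\cite{GS87}, by Henderson and Miles~\cite{HM91}, and by Forster and Craik~\cite{FC97}, whose inviscid equations have unbounded solutions. For ripples driven by wind, Trulsen and Mei~\cite{TM97} found an upper threshold beyond which two resonant harmonics cannot keep the energy bounded. It is also known that the interaction of wavenumbers $k$ and $2k$ can make a pattern drift~\cite{AGH88,PJ88}. Fauve, Douady and Thual~\cite{FDT91} proposed this mechanism in connection with Faraday experiments, and Porter and Silber~\cite{PS04} found drifting states in triad equations for two-frequency forcing. The quadratic amplitude equations and the drift instability that appear below are of these known types.

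In this paper we construct exact solutions of the Zhang-Vi\~nals equations at a fixed multiple $F>1$ of the onset forcing, and decide their stability. There are two families. Standing waves of amplitude $O(\gamma)$ continue the branch described by~(\ref{eq:old}), and are stable up to $F=3/\max(1+s,-s)$. Drifting waves of amplitude $O(\sqrt\gamma)$ provide stable states beyond that point, where the quadratic resonance can no longer saturate the instability. To our knowledge, the second family, its stability criterion, and the dependence of the transition on the impulse spacing are new, as is the proof that either family solves the model with the stated stability.

The main difficulty is that at amplitude $\sqrt\gamma$ the quadratic terms are much larger than the damping, and a growing number of short waves are nearly resonant. We use the fact that two nearly resonant short waves are never coupled directly. This is a simple instance of the separation of singular sites exploited by Craig and Wayne~\cite{CW93}.

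Section~\ref{sec:red} presents the model and reduces the existence and stability problems to finite dimensions. Sections~\ref{sec:sw} and~\ref{sec:dw} treat standing and drifting waves, with the precise results stated in Sections~\ref{sec:swres} and~\ref{sec:dwres}. Section~\ref{sec:disc} discusses their meaning and limitations.

\section{Reduction of the Zhang-Vi\~nals Faraday wave model}
\label{sec:red}

\subsection{Zhang-Vi\~nals model}

The surface height $h$ and surface potential $\Phi$ are taken to be $2\pi$-periodic in $x$. The mean of $h$ is zero, and the mean of $\Phi$, which decouples, is discarded. The equations of~\cite{ZV97,CPS05} can be written as
\begin{equation}
h_t=\gamma h_{xx}+\frac{\delta H}{\delta\Phi},\qquad
\Phi_t=\gamma\Phi_{xx}-\frac{\delta H}{\delta h}+G(t)h,
\label{eq:zv}
\end{equation}
where $H=H_2+H_3+H_4$ and
\begin{align*}
H_2&=\tfrac12\langle\Phi\hat D\Phi+G_0h^2+\Gamma_0h_x^2\rangle,\qquad
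H_3=\tfrac12\langle h[\Phi_x^2-(\hat D\Phi)^2]\rangle,\\
H_4&=\tfrac12\langle h^2\Phi_{xx}\hat D\Phi+(h\hat D\Phi)\hat D(h\hat D\Phi)\rangle-\tfrac18\Gamma_0\langle h_x^4\rangle .
\end{align*}
Brackets denote spatial averages, and $\hat De^{ikx}=|k|e^{ikx}$. The natural frequencies satisfy $\omega_k^2=G_0|k|+\Gamma_0|k|^3$, so the resonance $\omega_1=1/2$, $\omega_2=1$ occurs at $G_0=1/6$, $\Gamma_0=1/12$. The symbols $O$ and $o$ refer throughout to the limit
\begin{equation}
\delta\equiv\gamma+\gamma^{-1}\left(|G_0-\tfrac16|+|\Gamma_0-\tfrac1{12}|\right)\to0 .
\end{equation}

We write the acceleration as $G=\gamma V'(t)$, where $V=\sum_l v_le^{-ilt}$ is a fixed, real, bounded, $2\pi$-periodic function. A sequence of $N$ impulses corresponds to a step function $V$. We assume
\begin{equation}
v_1=F>1,\qquad v_2=-sF\quad(-1<s<1),\qquad |v_{68}|<24 .
\label{eq:hyp}
\end{equation}
The last condition keeps an accidental parametric resonance at $k=24$ below its threshold.

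The forcing of~\cite{CPS05} consists of impulses $\pm f$ at $t=\mp\pi(1+\Delta)/2$. It has $v_l=f\sin[l\pi(1+\Delta)/2]/(\pi\gamma l)$, so that
\begin{equation}
F=\frac{f\cos(\pi\Delta/2)}{\pi\gamma},\qquad s=\sin\frac{\pi\Delta}2 .
\end{equation}
Since $|v_l|\le F$ for $l\ne0$, the condition on $v_{68}$ holds for every $\Delta$ when $F<24$. For equal spacing, and for sinusoidal forcing, $s=v_{68}=0$ and it holds for all $F$.

The substitution $\Phi=\Psi+\gamma Vh$ removes the impulses. The pair $(h,\Psi)$ is continuous in time and obeys~(\ref{eq:zv}) with $G=0$ and Hamiltonian $H(h,\Psi+\gamma Vh)$. Set $\epsilon=\sqrt\gamma$ and $(h,\Psi)=\epsilon z$. Apart from damping and free linear oscillation, the vector field for $z$ is
\begin{equation}
\mathcal N(z)=\epsilon Q(z)+\epsilon^2[R(z)+VJz]+\epsilon^3S(t,z).
\end{equation}
Here $Q$ and $R$ are the quadratic and cubic terms of~(\ref{eq:zv}), and $J={\rm diag}(\hat D,-\hat D)$. The remainder $S$ is polynomial in $z$, $V$ and $\epsilon$, and vanishes at $z=0$.

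We seek solutions of period $4\pi$ in a frame $\xi=x-ct$, with $c=O(\epsilon)$:
\begin{equation}
z=\sum_\nu z_\nu\,e_k^\sigma\,e^{i(k\xi-lt/2)},\qquad
e_k^\sigma=\left(\sqrt{\frac{|k|}{2\omega_k}},\,-i\sigma\sqrt{\frac{\omega_k}{2|k|}}\right).
\end{equation}
The modes are labeled by $\nu=(k,l,\sigma)$, with integers $k\ne0$ and $l$, and $\sigma=\pm1$. Real fields satisfy $z_{-\nu}=\bar z_\nu$. Let $d(\lambda)$ be the diagonal operator with entries
\begin{equation}
d_\nu=\lambda+\gamma k^2+i(\sigma\omega_k-l/2-ck).
\end{equation}
The wave $z$ and its Floquet perturbations $e^{\lambda t}\hat z$ satisfy
\begin{equation}
d(0)z=\mathcal N(z),\qquad
\mathcal L(\lambda)\hat z\equiv[d(\lambda)-\mathcal N'(z)]\hat z=0 .
\label{eq:main}
\end{equation}

Let $\mathcal X$ be the space with norm $\sum k^2|z_\nu|$. Let $\mathcal Y$ be the sum of the two spaces with norms
\begin{equation}
\sum_\nu|k|^{1/2}|z_\nu|,\qquad
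\sum_{k,\sigma}|k|\Bigl(\sum_l|z_\nu|^2\Bigr)^{1/2}.
\label{eq:norms}
\end{equation}
Appendix~\ref{app:est} shows that $Q$, $R$, $VJ$ and $S$ are uniformly bounded polynomial maps $\mathcal X\to\mathcal Y$, and that $Q$ loses only one power of $|k|$.

\subsection{Linear estimates}

Consider a sequence with $\delta\to0$ and $\lambda\to\lambda_0$, where ${\rm Re}\,\lambda\ge0$ and $|{\rm Im}\,\lambda|\le1/4$. We allow $\lambda_0=\infty$. Call a mode resonant if $d_\nu\to0$, and let $\Pi$ be the projection onto the resonant modes.

In the limit, $(2\omega_k)^2=|k|(k^2+2)/3$ is an integer. Cassels~\cite{C85} proved that $y^2=3x(x^2+2)$ has integer solutions only for $x=0,1,2,24$. For $\lambda_0=0$ the resonant amplitudes are therefore
\begin{equation}
A_\pm=z_{\pm1,1,+},\qquad B_\pm=z_{\pm2,2,+},\qquad E_\pm=z_{\pm24,68,+},
\label{eq:amps}
\end{equation}
and their conjugates. All other limiting frequencies are irrational square roots of rationals, and a sum or difference of two such numbers is never a nonzero rational. Hence for $\lambda_0\ne0$ there is either no resonant mode or a single pair $(\pm k,l,\sigma)$ with $k\ge3$.

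Let $z=z_0+w$, where $z_0$ is a bounded real field made of the modes~(\ref{eq:amps}) and $\|w\|_{\mathcal X}=O(\epsilon)$. We show that $(1-\Pi)\mathcal L(\lambda)(1-\Pi)$ has an inverse $\mathcal G$ on the nonresonant modes, with
\begin{equation}
\epsilon^2\mathcal G=o(1),\qquad
P_K(\mathcal G-d^{-1})=o(1),\qquad
(\mathcal G-d^{-1})P_K=o(1)
\label{eq:G}
\end{equation}
as operators $\mathcal Y\to\mathcal X$. Here $P_K$ projects onto $|k|\le K$, for any fixed $K$. All operators in the proof act on nonresonant modes only.

First, $\epsilon^2d^{-1}=o(1)$. By the Cauchy-Schwarz inequality, its norm is at most the supremum of the quantities
\[
\epsilon^2|k|^{3/2}/|d_\nu|,\qquad
\epsilon^2|k|\Bigl(\sum_l|d_\nu|^{-2}\Bigr)^{1/2}.
\]
For $|k|\le K$ both are $O(\epsilon^2)$. For $|k|>K$ we use $|d_\nu|\ge\gamma k^2$ and $\sum_l|d_\nu|^{-2}\le(\gamma k^2)^{-2}+2\pi/(\gamma k^2)$. These bound the two quantities by $K^{-1/2}$ and $K^{-1}+\sqrt{2\pi}\,\epsilon$, and $K$ is arbitrary.

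Next, $Q_0\equiv Q'(z_0)$ has entries $O(|k|)$. It couples $\nu$ to $\nu'$ only if $1\le|k-k'|\le24$ and $|l-l'|\le68$. For such a pair,
\begin{equation}
|d_\nu|+|d_{\nu'}|\ge{\rm const}\,(|k|^{1/2}+\epsilon^2k^2).
\end{equation}
For bounded $k$ this holds because the modes are nonresonant. For large $k$ the real parts give the second term, and $|\sigma\omega_k-\sigma'\omega_{k'}|\ge{\rm const}\,|k|^{1/2}$ gives the first. The entries of $d^{-1}Q_0d^{-1}$ are consequently at most
\[
{\rm const}\,\bigl(|d_\nu|^{-1}+|d_{\nu'}|^{-1}\bigr)\min(|k|^{1/2},\epsilon^{-1}).
\]
Put $T=\epsilon d^{-1}Q_0$. Combined with the first step, the bound $|k|^{1/2}$ gives $T^2=o(1)$ on $\mathcal X$, and the bound $\epsilon^{-1}$ gives $\epsilon^2Td^{-1}=o(1)$. Thus, although $T$ need not be small,
\[
(d-\epsilon Q_0)^{-1}=(1-T^2)^{-1}(1+T)d^{-1}=o(\epsilon^{-2}).
\]
Since $\mathcal N'(z)=\epsilon Q_0+O(\epsilon^2)$, a Neumann series gives the first estimate in~(\ref{eq:G}).

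Finally, the identity $\mathcal G=d^{-1}+d^{-1}\mathcal N'\mathcal G$ implies
\[
\|P_K(\mathcal G-d^{-1})\|\le O(\epsilon)\|P_{K+24}\mathcal G\|+o(1).
\]
Applying this twice gives the second estimate. The third follows in the same way from $\mathcal G=d^{-1}+\mathcal G\mathcal N'd^{-1}$. In particular,
\begin{equation}
\Pi\mathcal N'\mathcal G=o(1),\qquad \mathcal G\mathcal N'\Pi=o(1).
\label{eq:G2}
\end{equation}

\subsection{Amplitude equations}

Take $\lambda=0$ and write $w=\epsilon w_2+\epsilon^2w_3+\epsilon|z_0|y$, where
\[
w_2=d^{-1}(1-\Pi)Q(z_0),\qquad
w_3=d^{-1}(1-\Pi)[Q_0w_2+R(z_0)+VJz_0].
\]
Both contain only bounded wavenumbers and are $O(|z_0|)$ in $\mathcal X$. The nonresonant part of~(\ref{eq:main}) becomes $(d-\epsilon Q_0)y=\epsilon^2\mathcal F(y)$, where $\mathcal F:\mathcal X\to\mathcal Y$ and its derivative are uniformly bounded on the unit ball. By~(\ref{eq:G}) and the contraction principle there is a unique solution in that ball. It is $o(1)$ and depends continuously on $z_0$ and $c$. Hence $w=\epsilon w_2+o(\epsilon|z_0|)$.

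We substitute this in the resonant part of~(\ref{eq:main}) and divide by $\gamma$. With $\kappa=c/\gamma$, the result is
\begin{subequations}\label{eq:amp}
\begin{align}
0&=(\pm i\kappa-1-i\Omega_A^\pm)A_\pm+F\bar A_\mp-\frac{i}{2\epsilon}B_\pm\bar A_\pm,\label{eq:ampA}\\
0&=(\pm2i\kappa-4-i\Omega_B^\pm)B_\pm-2sF\bar B_\mp-\frac{i}{4\epsilon}A_\pm^2,\label{eq:ampB}\\
0&=(\pm24i\kappa-576)E_\pm+24v_{68}\bar E_\mp,\label{eq:ampE}
\end{align}
\end{subequations}
up to continuous remainders that are uniformly $o(|z_0|)+O(|z_0|^2|E|)$. The frequency shifts are $\Omega_A^\pm=\partial K_4/\partial|A_\pm|^2$ and $\Omega_B^\pm=\partial K_4/\partial|B_\pm|^2$, where
\begin{align}
K_4={}&\sum_\pm\Bigl(\tfrac5{32}|A_\pm|^4-|B_\pm|^4-\tfrac{19}4|A_\pm B_\pm|^2-\tfrac{143}{40}|A_\pm B_\mp|^2\Bigr)\nonumber\\
&-\tfrac74|A_+A_-|^2-\tfrac{44}3|B_+B_-|^2 .
\label{eq:K4}
\end{align}
The coefficients are derived in Appendix~\ref{app:coef}.

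For drifting waves we need one combination of these equations to higher accuracy, which the balance of momentum provides. Define
\[
\mathcal P(z)=\sum_{k,l}k|z_{k,l,+}|^2,\qquad
\mathcal D(z)=2\sum_{k,l}k^3|z_{k,l,+}|^2 .
\]
At each instant $\mathcal N$ derives from a translation-invariant Hamiltonian, so $\mathcal P'(z)\mathcal N(z)=0$. This gives the exact identity
\begin{equation}
\mathcal P'(z)[d(0)z-\mathcal N(z)]=\gamma\mathcal D(z).
\label{eq:mom}
\end{equation}
Differentiating at a solution $z$, we also obtain
\begin{equation}
\mathcal P'(z)\mathcal L(\lambda)\hat z=\lambda\mathcal P'(z)\hat z+\gamma\mathcal D'(z)\hat z .
\label{eq:linmom}
\end{equation}

\subsection{Floquet problem}

We call a wave \emph{stable} if its Floquet multipliers lie inside the unit circle, except for an algebraically simple multiplier $1$ due to translation. We call it \emph{unstable} if some multiplier lies outside. The period map is smooth and has compact derivative (Appendix~\ref{app:est}). The translates of a stable wave therefore form a normally attracting circle of fixed points, so the wave is also nonlinearly orbitally stable~\cite{H81}.

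Stability is equivalent to the statement that, for all ${\rm Re}\,\lambda\ge0$ and $|{\rm Im}\,\lambda|\le1/4$, the equation
\begin{equation}
\mathcal L(\lambda)\hat z+\gamma\phi\,\partial_\xi z=0
\label{eq:aug}
\end{equation}
has only the trivial solution $(\hat z,\phi)$ with $\hat z$ in a given complement of $\partial_\xi z$. Indeed $\mathcal L(\lambda)\partial_\xi z=\lambda\partial_\xi z$, so a nontrivial solution is an eigenfunction modulo translation, or a Jordan chain at $\lambda=0$.

The waves constructed below have $E_\pm=o(\epsilon)$. Suppose that~(\ref{eq:aug}) has nontrivial solutions along a sequence with $\delta\to0$ and $\lambda\to\lambda_0$. By~(\ref{eq:G}), eliminating the nonresonant modes reduces $\mathcal L(\lambda)$ to
\begin{equation}
\Pi\bigl\{d-\epsilon Q_0-\gamma[Q'(w_2)+R'(z_0)+Q_0d^{-1}(1-\Pi)Q_0+VJ]\bigr\}\Pi+o(\gamma).
\label{eq:schur}
\end{equation}
If there are no resonant modes, $\mathcal L(\lambda)$ is invertible. Otherwise $\lambda_0$ is imaginary, and the divisors inside the square brackets may be replaced by their purely imaginary limits. The matrices $i\sigma Q'$ and $i\sigma R'$ are Hessians of real Hamiltonians, so they are Hermitian. Also $VJ$ reverses $\sigma$. The diagonal entries of~(\ref{eq:schur}) thus have real part ${\rm Re}\,\lambda+\gamma k^2+o(\gamma)$.

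For $\lambda_0\ne0$, the off-diagonal entries joining $(\pm k,l,\sigma)$ are $o(\gamma)$. This is because $Q_0$ always changes $l$, while products of two of the amplitudes $A,B$ change the wavenumber by at most $4<2k$. So $\mathcal L(\lambda)$ is again invertible, and only $\lambda_0=0$ remains.

In that case put $\lambda=\gamma\mu$ and divide by $\gamma$. The blocks with $k=\pm24$ have Hermitian part at least $576-24|v_{68}|+o(1)>0$, and their coupling to the other modes is $o(1)$. They can therefore be eliminated too. Using~(\ref{eq:G2}) and $\|\partial_\xi w\|_{\mathcal Y}=O(\epsilon)$, we reduce~(\ref{eq:aug}) to
\begin{equation}
[\mu-M+o(1)]\hat z_0+\phi\,[\partial_\xi z_0+o(\epsilon)]=0 .
\label{eq:redlin}
\end{equation}
Here $M$ is the real $8\times8$ Jacobian of the right sides of~(\ref{eq:ampA}) and~(\ref{eq:ampB}). The errors are analytic in $\mu$ for ${\rm Re}\,\mu>0$. The estimates require only $\gamma\mu\to0$, so $\mu$ may be unbounded.

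\section{Standing waves}
\label{sec:sw}

\subsection{Calculations}

Set $c=0$, $A_\pm=\sqrt8\,\epsilon a_\pm$, $B_\pm=-2i\epsilon b_\pm$ and $E_\pm=\epsilon\tilde E_\pm$. After division by $\epsilon$, Eq.~(\ref{eq:ampE}) tends to an invertible homogeneous linear equation for $\tilde E_\pm$. The other equations tend to
\begin{equation}
0=-a_\pm+F\bar a_\mp-b_\pm\bar a_\pm,\qquad
0=-4b_\pm+2sF\bar b_\mp+a_\pm^2 .
\label{eq:quad}
\end{equation}
For $sF<2$ these have the real solution
\begin{equation}
b_\pm=F-1,\qquad a_\pm=a\equiv\sqrt{2(F-1)(2-sF)} .
\end{equation}
The Jacobian splits according to whether the perturbation is even or odd under $+\leftrightarrow-$, and real or imaginary. Each block has the form $\left(\begin{smallmatrix}m_1&-a\\2a&m_2\end{smallmatrix}\right)$:
\[
\begin{array}{l|c|c|c|c}
 & m_1 & m_2 & \text{trace} & \text{determinant}\\ \hline
\text{even, real} & 0 & 2sF-4 & 2sF-4 & 2a^2\\
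\text{even, imaginary} & -2 & -2sF-4 & -2(3+sF) & 4F(2+2s-sF)\\
\text{odd, real} & -2F & -2sF-4 & -2(1+s)F-4 & 4[(4+s)F-2]\\
\text{odd, imaginary} & 2F-2 & 2sF-4 & 2[(1+s)F-3] & 0
\end{array}
\]
The first three determinants are positive. The solution is thus nondegenerate among even fields, a class which the reduction preserves. By Brouwer degree it persists when the remainders are restored.

The zero eigenvalue in the last block is the translation mode. The other seven eigenvalues lie in the open left half plane precisely when $(1+s)F<3$ and $-sF<3$. In that case~(\ref{eq:redlin}) has no nontrivial solution for small $\delta$. Large $|\mu|$ is excluded because $M$ is bounded, and a finite limit of $\mu$ would be one of those seven eigenvalues. If either inequality is strictly reversed, $M$ has a limiting eigenvalue with positive real part. Hurwitz's theorem, applied to $\det[\mu-M+o(1)]$, then gives an unstable Floquet exponent.

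\subsection{Standing wave results}
\label{sec:swres}

We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Assume~(\ref{eq:hyp}) and $sF<2$. For all sufficiently small $\delta$, Eq.~(\ref{eq:zv}) has a solution, even in $x$ and $4\pi$-periodic in $t$, with}
\begin{equation}
h=16\gamma\sqrt{(F-1)(2-sF)}\,\cos\frac t2\cos x-8\gamma(F-1)\sin t\cos2x+o(\gamma)
\label{eq:sw}
\end{equation}
\emph{uniformly in $x$ and $t$. It is stable if $F<F_{SW}$ and unstable if $F>F_{SW}$, where}
\begin{equation}
F_{SW}=\frac3{\max(1+s,\,-s)} .
\end{equation}

For $s>-1/2$ the first instability is odd and non-oscillatory, corresponding to drift. For $s<-1/2$ it is even and oscillatory. With two impulses the stable range is longest at $\Delta=-1/3$, where $F_{SW}=6$.

\subsection{Comparison with weakly nonlinear theory}

In the normalization of~\cite{CPS05}, the fundamental is $4Z\cos(t/2)\cos x$. Equation~(\ref{eq:sw}) gives $Z^2=16\gamma^2(F-1)(2-sF)$. Near $F=1$ this is the equilibrium of
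\[
\frac{dZ}{dt}=\gamma(F-1)Z-\frac{Z^3}{16\gamma(2-s)} .
\]
With direct and adjoint eigenfunctions of unit amplitude, the Landau equation of~\cite{CPS05} carries an overall factor $2$ in this limit. We thus recover~(\ref{eq:old}) with $\alpha_1=1/4$. The value fitted there at $\gamma=0.001$ was $0.235$. Such a fit is sensitive: at that damping, a shift of $\Gamma_0$ by $1/3000$ at fixed $G_0+\Gamma_0$ detunes the harmonic by $\gamma$ and multiplies the coefficient by $16/17$.

\section{Drifting waves}
\label{sec:dw}

\subsection{Existence calculation}

We now take $|z_0|$ of order one. The unknowns are $r>0$, $\psi$, two real numbers $\rho_\pm$, and complex numbers $U_\pm$ and $\tilde E_\pm$, defined by
\begin{equation}
\kappa=\frac r{4\epsilon},\quad
A_\pm=r\sqrt{1\mp\frac{\rho_\pm}{2\kappa}}\;e^{i\psi/2},\quad
\frac{B_\pm\bar A_\pm}{2\epsilon A_\pm}=\pm\kappa-U_\pm,\quad
E_\pm=\epsilon\tilde E_\pm .
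\label{eq:ansatz}
\end{equation}
Then $B_\pm=\pm\frac r2e^{i\psi}+O(\epsilon)$. More precisely,
\begin{equation}
\frac{A_\pm^2}{4\epsilon B_\pm}=\pm2\kappa-\rho_\pm+2U_\pm+O(\epsilon),\qquad
|B_\pm|^2=\frac{r^2}4\Bigl(1\mp\frac{2\,{\rm Re}\,U_\pm}\kappa\Bigr)+O(\epsilon^2).
\label{eq:Bexp}
\end{equation}
By~(\ref{eq:K4}), the frequency shifts tend to
\begin{equation}
\Omega_A=-\tfrac{563}{160}r^2,\qquad \Omega_B=-\tfrac{1499}{120}r^2 .
\end{equation}
We abbreviate
\[
p_c+ip_s=Fe^{i\psi},\qquad q_c+iq_s=2sFe^{2i\psi},\qquad
\Lambda=p_s+q_s=F\sin\psi\,(1+4s\cos\psi).
\]

Multiply~(\ref{eq:ampA}) by $i/A_\pm$ and~(\ref{eq:ampB}) by $i/B_\pm$. The large terms cancel, and~(\ref{eq:amp}) tends to $\tilde E_\pm=0$ together with
\begin{equation}
U_\pm=U\equiv\Omega_A+p_s+i(p_c-1),\qquad
\rho_\pm-2U_\pm=W\equiv\Omega_B+q_s+i(q_c-4).
\label{eq:UW}
\end{equation}
These equations are degenerate, because the imaginary parts of the last two coincide. We replace the imaginary part of the $B_-$ equation by $\mathcal D(z)=0$. By~(\ref{eq:mom}), this gives an equivalent exact system. Since $w$ and $E_\pm$ are $O(\epsilon)$,
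\[
\mathcal D(z)=-\frac{r^2}\kappa\bigl[\rho_++\rho_-+8\,{\rm Re}(U_++U_-)\bigr]+O(\epsilon^2).
\]
Eliminating $U_\pm$ and $\rho_\pm$ leaves the two limiting equations
\[
{\rm Im}(2U+W)=0,\qquad {\rm Re}(10U+W)=0,
\]
that is,
\begin{equation}
2p_c+q_c=6,\qquad \tfrac{11443}{240}\,r^2=10p_s+q_s .
\label{eq:branch}
\end{equation}
The first involves only $\psi$, and its derivative is $-2\Lambda$. The second has a simple positive root $r$ when $0<\psi<\pi$. A solution with $\Lambda\ne0$ is therefore nondegenerate, and Brouwer degree yields an exact wave.

\subsection{Stability calculation}

Write $U=u+im$, so that $m=p_c-1$, $W=-10u-2im$ and $\rho_\pm\to-8u$. We express perturbations as $\hat A_\pm=A_\pm(\alpha_\pm+i\beta_\pm)$ and $\hat B_\pm=B_\pm(\tilde\alpha_\pm+i\tilde\beta_\pm)$, and then complexify these real coordinates. Below, the subscript $\pm$ is suppressed and a prime marks the opposite subscript. By~(\ref{eq:ansatz})--(\ref{eq:UW}), the equation $(\mu-M)\hat z_0=0$ reads, up to $o(1)$,
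\begin{align}
\mu\alpha&=(\pm\kappa-u)\chi-m\tilde\alpha+p_c(\alpha'-\alpha)-p_s(\beta+\beta'),\nonumber\\
\mu\tilde\alpha&=-(\pm2\kappa+10u)\chi+2m(2\alpha-\tilde\alpha)+q_c(\tilde\alpha'-\tilde\alpha)-q_s(\tilde\beta+\tilde\beta'),\nonumber\\
\mu\beta&=-(\pm\kappa-u)\tilde\alpha-m\chi-p_s(\alpha'-\alpha)-p_c(\beta+\beta')-\hat\Omega_A,\label{eq:lin}\\
\mu\tilde\beta&=-(\pm2\kappa+10u)(2\alpha-\tilde\alpha)-2m\chi-q_s(\tilde\alpha'-\tilde\alpha)-q_c(\tilde\beta+\tilde\beta')-\hat\Omega_B.\nonumber
\end{align}
Here $\chi=\tilde\beta-2\beta$, and $\hat\Omega_A,\hat\Omega_B$ are the variations of the frequency shifts.

The large terms separate in the variables $\chi$ and
\[
\zeta=\alpha-\tilde\alpha,\qquad n=(2\alpha+\tilde\alpha)/3,\qquad \vartheta=(4\beta+\tilde\beta)/6 .
\]
Translation is the vector $\vartheta_\pm=\pm1$, and we choose its complement to be $\vartheta_+=\vartheta_-\equiv\theta/2$. Put $j=\kappa(n_+-n_-)$ and normalize a solution of~(\ref{eq:redlin}) by $|\hat z_0|+|j|=1$. The difference of the two $\vartheta$ equations shows that $\phi=O(\kappa)$. The error $\phi\,o(\epsilon)$ in~(\ref{eq:redlin}) is therefore $o(1)$, and
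\begin{equation}
\mu n=O(1),\quad \mu\theta=-j+O(1),\quad
\mu\zeta=\pm3\kappa\chi+O(1),\quad \mu\chi=\mp4\kappa\zeta+O(1).
\label{eq:orders}
\end{equation}

An equation for $j$ cannot be read from~(\ref{eq:lin}), since its errors would be multiplied by $\kappa$. We use~(\ref{eq:linmom}) instead. Its left side vanishes because $\mathcal P'(z)\partial_\xi z=0$. By~(\ref{eq:G}) and~(\ref{eq:G2}), the nonresonant part of $\hat z$ is
\[
\mathcal G(\mathcal N'\Pi\hat z-\gamma\phi\,\partial_\xi w)=o(1).
\]
It is paired with $w=O(\epsilon)$, so it contributes $o(\epsilon)$ to $\mathcal P'\hat z$ and $\mathcal D'\hat z$, as do the modes $k=\pm24$. Inserting~(\ref{eq:ansatz}) and~(\ref{eq:Bexp}) and multiplying by $\kappa/(\gamma r^2)$, we obtain
\begin{equation}
\mu\Bigl[3j+u\sum_\pm(6n_\pm+4\zeta_\pm)+o(1)\Bigr]
+4\bigl[3j-\kappa(\zeta_+-\zeta_-)+4u(\zeta_++\zeta_-)\bigr]=o(1).
\label{eq:j}
\end{equation}
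After passing to a subsequence, either $\mu$ converges or $|\mu|\to\infty$.

\subsubsection{Slow modes}

If $\mu$ converges, then $\zeta,\chi=O(\epsilon)$ and $n_\pm$ have a common limit $n$. The $\chi$ equations from~(\ref{eq:lin}) give
\[
\kappa(\zeta_+-\zeta_-)\to(2\Omega_A-\Omega_B-6u)n+(p_c-q_c)\theta .
\]
The limit $(n,\theta,j)$ is nonzero, and by~(\ref{eq:lin}) and~(\ref{eq:j}) it satisfies
\begin{align*}
\mu n&=-\tfrac23\Lambda\theta,\\
(\mu+4)\theta&=-j-\bigl[2u+\tfrac23(4\Omega_A+\Omega_B)\bigr]n,\\
3(\mu+4)j&=-12u\mu n+4(2\Omega_A-\Omega_B-6u)n+4(p_c-q_c)\theta .
\end{align*}
Using $u=\Omega_A+p_s$ and~(\ref{eq:branch}), the characteristic equation becomes
\begin{equation}
\mu^3+8\mu^2+c_1\mu+c_0=0,
\label{eq:cubic}
\end{equation}
with
\[
c_1=8+4p_c+\tfrac49\Lambda(3p_s-\Omega_A-\Omega_B),\qquad
c_0=-\tfrac89\Lambda(10\Omega_A+\Omega_B).
\]
If $\Lambda>0$, then $c_0>0$, and Appendix~\ref{app:ineq} shows that $8c_1>c_0$. By the Routh-Hurwitz criterion there is no root with ${\rm Re}\,\mu\ge0$.

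If $\Lambda<0$, then $c_0<0$ and there is a positive root. To see that it persists, use the unknowns $n_++n_-$, $\theta$, $j$, $\kappa\zeta_\pm$, $\kappa\chi_\pm$ and $\phi/\kappa$. Divide the difference of the $\vartheta$ equations by $\kappa$, and replace the difference of the $n$ equations by~(\ref{eq:j}). The new system is equivalent, because~(\ref{eq:linmom}) is a combination of the reduced equations whose leading part is that difference. Its determinant converges locally uniformly in ${\rm Re}\,\mu>0$ to a nonzero multiple of the cubic~(\ref{eq:cubic}). Hurwitz's theorem gives an unstable exponent.

\subsubsection{Fast modes}

If $|\mu|\to\infty$, then $n_\pm,\theta\to0$ by~(\ref{eq:orders}). Let $\ell$ be the distance from $\mu$ to $\{\pm i\sqrt{12}\,\kappa\}$. Equations~(\ref{eq:orders}) and~(\ref{eq:j}) give
\[
\zeta,\chi=O\Bigl(\frac1{1+\ell}\Bigr),\qquad
j=O\Bigl(\bigl(1+\kappa/|\mu|\bigr)|\zeta|\Bigr)+o(1).
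\]
Since $\sqrt{12}\,\kappa\le|\mu|+\ell$, every component would tend to zero if $\ell\to\infty$, contradicting the normalization. So $\ell$ is bounded and $(\zeta,\chi)$ has a nonzero limit. Up to conjugation and a subsequence, $\mu-i\sqrt{12}\,\kappa\to\mu_0$ with ${\rm Re}\,\mu_0\ge0$.

Setting $n=\vartheta=0$ in~(\ref{eq:lin}) means $\alpha=\zeta/3$, $\tilde\alpha=-2\zeta/3$, $\beta=-\chi/6$ and $\tilde\beta=2\chi/3$. With $g=(p_c+2q_c)/3=4-p_c$, we find, up to $o(1)$,
\begin{align*}
\mu\zeta&=3(\pm\kappa+3u)\chi-2m\zeta+g(\zeta'-\zeta)+\tfrac16(p_s+4q_s)(\chi+\chi'),\\
\mu\chi&=-4(\pm\kappa+3u)\zeta-g(\chi+\chi')+\tfrac23\Lambda(\zeta'-\zeta)+r^2\bigl(\tfrac{73}{12}\zeta-\tfrac{221}{90}\zeta'\bigr).
\end{align*}
The last term is $2\hat\Omega_A-\hat\Omega_B$. At leading order $\chi_\pm=\pm2i\zeta_\pm/\sqrt3$. Forming the combinations $\zeta_\pm\mp i\frac{\sqrt3}2\chi_\pm$ removes $\kappa$ and shows that $\mu_0$ is an eigenvalue of
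\[
\begin{pmatrix}-3+iD_1& g-iD_2\\ g+iD_2&-3-iD_1\end{pmatrix},
\]
where
\begin{equation}
4\sqrt3\,D_1=72u+\tfrac{8p_s+14q_s}3-\tfrac{73}4r^2,\qquad
4\sqrt3\,D_2=\tfrac{8p_s+14q_s}3-\tfrac{221}{30}r^2 .
\label{eq:D}
\end{equation}
Thus $\mu_0=-3\pm\sqrt{g^2+D_2^2-D_1^2}$. Appendix~\ref{app:ineq} proves that $g^2+D_2^2-D_1^2<9$ whenever $\Lambda>0$. This contradicts ${\rm Re}\,\mu_0\ge0$ and completes the proof of stability.

\subsection{Drifting wave results}
\label{sec:dwres}

\noindent\textbf{Result 2.} \emph{Assume~(\ref{eq:hyp}). Let $\psi\in(0,\pi)$ satisfy}
\begin{equation}
F(\cos\psi+s\cos2\psi)=3,\qquad 1+4s\cos\psi\ne0,
\label{eq:psi}
\end{equation}
\emph{and define $r>0$ by}
\begin{equation}
r^2=\frac{480}{11443}\,F\sin\psi\,(5+2s\cos\psi).
\end{equation}
\emph{For all sufficiently small $\delta$, Eq.~(\ref{eq:zv}) has a solution that is $4\pi$-periodic in the frame $\xi=x-ct$, with}
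\begin{align}
h&=2r\sqrt\gamma\,\Bigl[2\cos\frac{t-\psi}2\cos\xi+\sin(t-\psi)\sin2\xi\Bigr]+o(\sqrt\gamma),\\
c&=\tfrac14r\sqrt\gamma+o(\sqrt\gamma).
\end{align}
\emph{This wave and its mirror image are stable if $1+4s\cos\psi>0$, and unstable if $1+4s\cos\psi<0$.}

\medskip
The derivative of $\cos\psi+s\cos2\psi$ is $-\sin\psi\,(1+4s\cos\psi)$. The stable waves are thus exactly those for which $F$ increases with $\psi$. Equation~(\ref{eq:psi}) has one such root for each $F>F_{DW}$, and none for $F<F_{DW}$, where
\begin{equation}
F_{DW}=\begin{cases}3/(1+s),& s\ge-1/4,\\[2pt] 24|s|/(1+8s^2),& s<-1/4.\end{cases}
\end{equation}

For $s\ge-1/4$ we have $F_{DW}=F_{SW}$, so the drifting waves take over where the standing waves lose stability. For $s<-1/4$, which for two impulses means $\Delta<-0.16$ approximately, we have $F_{DW}<F_{SW}$. Both waves are stable between these values. Together, Results 1 and 2 give an explicit stable wave for every forcing satisfying~(\ref{eq:hyp}), except at the transition value $F=3/(1+s)$ when $s\ge-1/4$.

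The largest value of $F_{DW}$ is $3\sqrt2$, attained at $s=-1/\sqrt8$. No choice of spacing postpones the large waves beyond this forcing. For equally-spaced impulses and for sinusoidal forcing, the formulas reduce to
\begin{equation}
\cos\psi=\frac3F,\qquad r^2=\frac{2400}{11443}\sqrt{F^2-9},
\end{equation}
and the drifting wave is stable for every fixed $F>3$ once $\delta$ is small enough.

\section{Discussion and Conclusions}
\label{sec:disc}

We have followed the resonant suppression found in~\cite{CPS05} from onset to the point where it fails, and have identified a stable state beyond that point. The picture differs from what the Landau coefficient suggests. That coefficient grows monotonically in magnitude with $\Delta$. The range of stable suppressed waves, however, is shortest as $\Delta\to1$, where it ends at $F=3/2$, and is longest at $\Delta=-1/3$.

The failure has a simple interpretation. A drifting wave is a fast Wilton ripple traveling one way together with a slow one traveling the other way. Each carries two thirds of its energy in the fundamental and one third in the harmonic, whatever its amplitude. In phase with the forcing, the pair grows at the rate $\gamma[\frac23(F-1)+\frac13(2sF-4)]$, which is positive once $(1+s)F>3$. Growth then stops only when cubic frequency shifts detune the pair, and that requires an amplitude of order $\sqrt\gamma$.

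Our results have several limitations. We give no numerical bound on $\delta$, and the estimates are not uniform near the thresholds. We do not exclude other attractors. Stability is with respect to one-dimensional perturbations having the period of the wave, so sideband and transverse instabilities remain open. Finally, the Zhang-Vi\~nals model omits the viscous mean flow, which can itself cause drift~\cite{MMV02}. It would be valuable to learn how the thresholds change for the Navier-Stokes equations.

\appendix

\section{Analytic Expressions}
\label{app:coef}

At resonance, $e_k^+=(1,-i/2)$ for $|k|=1,2$. Since $Je_k^\sigma=|k|e_k^{-\sigma}$, the forcing terms in~(\ref{eq:amp}) have coefficients $v_1$, $2v_2$ and $24v_{68}$. In terms of spatial Fourier coefficients, the two components of $Q$ at wavenumber $n$ are
\begin{equation}
\sum_{j+m=n}(nm-|nm|)h_j\Phi_m,\qquad
\tfrac12\sum_{j+m=n}(jm+|jm|)\Phi_j\Phi_m .
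\label{eq:Q}
\end{equation}
Take $E_\pm=0$. The time average of $H_3(z_0)$ is $\frac14\sum_\pm(A_\pm^2\bar B_\pm+c.c.)$. Applying $-i\partial/\partial\bar A_\pm$ and $-i\partial/\partial\bar B_\pm$ gives the quadratic terms of~(\ref{eq:amp}).

The limiting field $w_2$ makes $\sum(\omega_k-l/2)|w_{k,l,+}|^2+H_3'(z_0)w$ stationary over nonresonant fields, with Hamiltonians averaged in time. The cubic terms therefore derive from $K_4$, defined as $H_4(z_0)$ plus this stationary value.

Direct averaging shows that a wave of wavenumber $k$ contributes $|k|^3/4-k^4/16$ to $H_4$, times the fourth power of its amplitude. A pair of waves $k,m$ contributes
\[
\tfrac14\bigl[(|k|+|m|)^2|k+m|+(|k|-|m|)^2|k-m|\bigr]-\tfrac12(|k|^3+|m|^3)-\tfrac14k^2m^2,
\]
times the product of their squared amplitudes.

For the stationary value, suppose a quadratic monomial appears in $Q(z_0)$ with coefficient $(X,Y)e^{i(n\xi-lt/2)}$. By~(\ref{eq:Q}) only one of $X,Y$ is nonzero, and both vanish for $n=0$. The components along $e_n^\pm$ each have squared modulus $I/(2\omega_n)$, where
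\[
I=\omega_n^2|X|^2/|n|+|n||Y|^2 .
\]
Eliminating the mode $\sigma$ adds $I/[2\omega_n(\sigma l/2-\omega_n)]$ to the coefficient in $K_4$. The two modes together add $I/(l^2/4-\omega_n^2)$. In the starred rows below the mode $\sigma=+$ is resonant and is omitted, leaving $-I/(4\omega_n^2)$. With $\omega_3^2=11/4$ and $\omega_4^2=6$ we obtain
\[
\begin{array}{c|c|c|c|c|c|c}
\text{term of }K_4&\text{from }H_4&\text{monomial}&(n,l)&|X|&|Y|&\text{added}\\ \hline
|A_+|^4&3/16&A_+^2&(2,2)^*&0&1/4&-1/32\\
|B_+|^4&1&B_+^2&(4,4)&0&1&-2\\
|A_+B_+|^2&3/2&A_+B_+&(3,3)&0&1&-6\\
&&\bar A_+B_+&(1,1)^*&1&0&-1/4\\
|A_+B_-|^2&-5/2&A_+\bar B_-&(3,-1)&0&1&-6/5\\
&&A_+B_-&(-1,3)&1&0&1/8\\
|A_+A_-|^2&-5/4&A_+\bar A_-&(2,0)&0&1/2&-1/2\\
|B_+B_-|^2&-12&B_+\bar B_-&(4,0)&0&2&-8/3
\end{array}
\]
Summing the second and last columns, and using reflection symmetry, gives~(\ref{eq:K4}).

\section{Estimates of the Nonlinear Terms}
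\label{app:est}

Let $\mathcal W^p$ denote the algebra of Fourier series that are absolutely summable with weight $(1+|k|)^p$. Since $\omega_k$ is comparable to $|k|^{3/2}$, the space $\mathcal X$ corresponds to $h\in\mathcal W^{9/4}$ and $\Psi\in\mathcal W^{7/4}$. Loss of one derivative corresponds to $\mathcal W^{5/4}\times\mathcal W^{3/4}$.

The first symbol in~(\ref{eq:Q}) is at most $2|n||m|$ in magnitude and vanishes unless $|n|\le|j|$. The cubic term in the $h$ equation acts on $h_jh_{j'}\Phi_m$ with symbol
\[
\tfrac12|n||m|\bigl(|m+j|+|m+j'|-|n|-|m|\bigr),\qquad n=j+j'+m .
\]
This is at most $|n||m|\min(|j|,|j'|)$ in magnitude. It vanishes unless $|m|\le|j|+|j'|$, in which case $|n|\le4\max(|j|,|j'|)$. Both terms therefore lie in $\mathcal W^{5/4}$.

In the $\Phi$ equation, the factor $h\Phi_{xx}+\hat D(h\hat D\Phi)$ has symbol $|m|(|j+m|-|m|)$, at most $|j||m|$ in magnitude. So every nonlinear term other than the capillary one lies in $\mathcal W^{3/4}$. The capillary term $(h_x^3)_x$ lies in $\mathcal W^{1/4}$, which is the first norm in~(\ref{eq:norms}). It contains no $\Phi$, so it never acquires a factor $V$. All terms containing $V$ thus lose at most one derivative. They are bounded in the second norm of~(\ref{eq:norms}), since multiplication by $V$ is bounded on $L^2$ in time.

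The same estimates hold at fixed time and with all weights raised. The loss is at most $3/2$ derivatives, while the linear evolution of mode $k$ has modulus $e^{-\gamma k^2t}$. For fixed $\gamma>0$ the equation is therefore semilinear parabolic. Duhamel's formula gives a smooth period map near each wave, with compact derivative. It also shows that periodic solutions and Floquet eigenfunctions are smooth in $x$, with all $x$-derivatives Lipschitz in $t$. They consequently belong to $\mathcal X$, so~(\ref{eq:main}) captures every nonzero multiplier.

\section{Stability Inequalities}
\label{app:ineq}

Put $y=\cos\psi$ and $\tau=q_s/p_s=4sy$. The hypothesis $\Lambda>0$ means $-1<\tau<4$. The branch equation is $sF(2y^2-1)=3-p_c$. If $p_c\le1$, then $3-p_c>|p_c|$, so $|2y^2-1|>|y|$ and hence $|y|<1/2$. Also $F>3-p_c$. Thus
\begin{equation}
p_c\le1\quad\Longrightarrow\quad |y|<\tfrac12,\qquad p_s^2>3p_c^2,\qquad p_s^2>9-6p_c .
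\label{eq:small}
\end{equation}

For the slow modes,
\[
c_1-c_0/8=8+4p_c+\tfrac13\Lambda(4p_s+2\Omega_A-\Omega_B),
\]
and $2\Omega_A-\Omega_B>0$. This expression is clearly positive if $p_c\ge0$. If $p_c<0$, then~(\ref{eq:small}) and the branch equation give $s<0$. Hence $\tau>0$ and $\Lambda>p_s$, and the expression exceeds $8+4p_c+4p_c^2>0$.

For the fast modes, Eqs.~(\ref{eq:branch}) and~(\ref{eq:D}) give $D_1^2-D_2^2=\Theta(\tau)p_s^2$, where
\[
48\,\Theta(\tau)=\Bigl[72-\frac{63416}{11443}(10+\tau)\Bigr]
\Bigl[\frac{232+28\tau}3-\frac{66952}{11443}(10+\tau)\Bigr].
\]
This quadratic is concave, and
\[
\Theta(-1)>7,\quad\Theta(2)>2,\quad\Theta(2.4)>1,\quad\Theta(2.9)>0,\quad\Theta(4)>-4 .
\]
Since $9-g^2=(p_c-1)(7-p_c)$, we must show that
\begin{equation}
(p_c-1)(7-p_c)+\Theta(\tau)p_s^2>0 .
\label{eq:goal}
\end{equation}
There are four cases.

(i) If $p_c\le1$, then $\tau<2$ and $\Theta>2$. By~(\ref{eq:small}), $2p_s^2>3p_c^2+9-6p_c$. The left side of~(\ref{eq:goal}) therefore exceeds $2(p_c^2+p_c+1)>0$.

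(ii) If $p_c\ge7$, then $y>0$ and $s(2y^2-1)\le-4y/7$. This is impossible for $s\le0$, because $\tau>-1$ would give $|s|(2y^2-1)\le y/4$. So $s>0$ and $1-2y^2>4y/7$, which implies $y<0.6$. Then $\Theta>1$ and $p_s^2>p_c^2>(p_c-1)(p_c-7)$.

(iii) If $1<p_c<7$ and $\tau\le2.9$, both terms in~(\ref{eq:goal}) are positive.

(iv) If $\tau>2.9$ and $p_c>1$, then $s>0$ and $y>0.725$. Hence $0<s(2y^2-1)<y$, and so $3/2<p_c<3$. Concavity gives $-\Theta\le4(\tau-2.9)<4(4y-2.9)$. It follows that
\[
-\Theta p_s^2<8\,\frac{(4y-2.9)(1-y)}{y^2}\,p_c^2\le8\cdot\frac{1.1^2}{4\cdot2.9}\,p_c^2<0.84\,p_c^2 .
\]
The concave function $(p_c-1)(7-p_c)-0.84p_c^2$ is positive at both $p_c=3/2$ and $p_c=3$. This proves~(\ref{eq:goal}).

\begin{thebibliography}{99}
\bibitem{F1831} M. Faraday, Phil. Trans. R. Soc. Lond. \textbf{121}, 299 (1831).
\bibitem{MH90} J. Miles and D. Henderson, Annu. Rev. Fluid Mech. \textbf{22}, 143 (1990).
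\bibitem{W15} J. R. Wilton, Phil. Mag. \textbf{29}, 688 (1915).
\bibitem{BJ96} J. Bechhoefer and B. Johnson, Am. J. Phys. \textbf{64}, 1482 (1996).
\bibitem{CPS05} A. Catll\'a, J. Porter, and M. Silber, \emph{A weakly nonlinear analysis of impulsively-forced Faraday waves}, arXiv:nlin/0502025 (2005).
\bibitem{ZV97} W. Zhang and J. Vi\~nals, J. Fluid Mech. \textbf{336}, 301 (1997).
\bibitem{PTS04} J. Porter, C. M. Topaz, and M. Silber, Phys. Rev. Lett. \textbf{93}, 034502 (2004).
\bibitem{TPS04} C. M. Topaz, J. Porter, and M. Silber, Phys. Rev. E \textbf{70}, 066206 (2004).
\bibitem{GS87} X. M. Gu and P. R. Sethna, J. Fluid Mech. \textbf{183}, 543 (1987).
\bibitem{HM91} D. M. Henderson and J. W. Miles, J. Fluid Mech. \textbf{222}, 449 (1991).
\bibitem{FC97} G. K. Forster and A. D. D. Craik, Wave Motion \textbf{26}, 361 (1997).
\bibitem{TM97} K. Trulsen and C. C. Mei, J. Fluid Mech. \textbf{335}, 141 (1997).
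\bibitem{AGH88} D. Armbruster, J. Guckenheimer, and P. Holmes, Physica D \textbf{29}, 257 (1988).
\bibitem{PJ88} M. R. E. Proctor and C. A. Jones, J. Fluid Mech. \textbf{188}, 301 (1988).
\bibitem{FDT91} S. Fauve, S. Douady, and O. Thual, J. Phys. II France \textbf{1}, 311 (1991).
\bibitem{PS04} J. Porter and M. Silber, Physica D \textbf{190}, 93 (2004).
\bibitem{CW93} W. Craig and C. E. Wayne, Commun. Pure Appl. Math. \textbf{46}, 1409 (1993).
\bibitem{C85} J. W. S. Cassels, \emph{A Diophantine equation}, Glasgow Math. J. \textbf{27}, 11 (1985).
\bibitem{H81} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840 (Springer, Berlin, 1981).
\bibitem{MMV02} E. Mart\'{\i}n, C. Martel, and J. M. Vega, J. Fluid Mech. \textbf{467}, 57 (2002).
\end{thebibliography}

\end{document}
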